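\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}

\title{Multisummable series, Noetherianity and factorization}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{40G10, 26E10, 13E05, 13F15, 32B05}
\keywords{multisummable series, quasianalytic local ring, Noetherian ring, division}

\begin{document}

\begin{abstract}
We prove that the rings of Borel summable and of multisummable power series in two or more variables are not Noetherian and do not have the Artin approximation property. With complex coefficients they are not factorial. For a plane curve germ transversal to the axes, we show that formal divisibility by its equation implies divisibility among Borel summable series exactly when all its tangents have positive real slope.
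\end{abstract}

\maketitle

\section{Introduction}

\textbf{Notation.}
For $z\in\C^m$ and $k\in\R_{\geq0}^m$ we put $\|z\|=\max_j|z_j|$ and $|z|^k=|z_1|^{k_1}\cdots|z_m|^{k_m}$. Arguments are taken in $(-\pi,\pi]$. The first two variables are also written $x$, $y$. A \emph{germ} is a germ at the origin of a complex valued function on $\R_{>0}^m$. A sequence of functions $(f_p)_{p\geq0}$, each with its own domain, is called \emph{small} if $\sup|f_p|\leq Ce^{-\delta p}$ for some $C,\delta>0$.

\medskip
Tougeron \cite{To} described multisummable series as sums of small sequences of holomorphic functions, and used this description to define them in several variables. The resulting quasianalytic local rings underlie the o-minimal structure of van den Dries and Speissegger \cite{DS}. In one variable they are discrete valuation rings. To our knowledge it has not been decided whether they are Noetherian in several variables. We show that they are not, and we trace the failure to the Stokes phenomenon along complex curves.

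The definition has several variants. To treat them together we introduce a small ring and a large one. Let $0<R\leq1$ and $\pi/2<\phi<\pi$. Put
\[
S=\{z\in\C: 0<|z|<R,\ |\arg z|<\phi\},\qquad
U_p=U_p(R,\phi)=S\cup\{|z|<R/(p+1)\}.
\]
We denote by $\cS_m$ the set of germs $f=\sum_p f_p$, where $(f_p)$ is small and $f_p$ is holomorphic on $U_p^m$, for some $R$ and $\phi$. These are the sums of the series that are \emph{Borel summable} in the positive direction in each variable. Such a germ extends holomorphically to $S^m$. Convergent series belong to $\cS_m$.

Now let $K\subset\R_{\geq0}^m$ be finite and let $N\geq1$. Let $\Omega_p$ be the union of the polydisc $\|z\|<R(p+1)^{-N}$ and the set of those $z\in(\C\setminus\R_{\leq0})^m$ with $\|z\|<R$ which satisfy, for every $k\in K$,
\begin{equation}\label{eq:levels}
k_1|\arg z_1|+\dots+k_m|\arg z_m|<\phi\qquad\text{or}\qquad |z/R|^k<\frac1{p+1}.
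\end{equation}
We denote by $\cG_m$ the set of germs $f=\sum_p f_p$, where $(f_p)$ is small and $f_p$ is holomorphic on $\Omega_p$, for some $R,\phi,K,N$.

Finitely many germs admit common parameters, and the domains decrease with $p$. Taking Cauchy products, we see that $\cS_m\subset\cG_m$ are rings. The \emph{multisummable} germs of \cite{To,DS} are defined by conditions of the form \eqref{eq:levels}, and their ring lies between $\cS_m$ and $\cG_m$. For real coefficients $\cS_m$ has to be replaced by its subring $\cS_m^{\R}$ of real valued germs. Every $f\in\cG_m$ has an asymptotic expansion $\hat f\in\C[\![z]\!]$, see \eqref{eq:taylor} below.

We can now state our results.

\begin{thm}\label{t1}
Let $m\geq2$. No ring $B$ with $\cS_m^{\R}\subset B\subset\cG_m$ is Noetherian. In particular the rings of real and of complex multisummable germs in $m$ variables are not Noetherian.
\end{thm}

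Let $g$ be a convergent series. We call the ideal $gB$ \emph{closed} if it contains every $f\in B$ such that $g$ divides $\hat f$ in $\C[\![z]\!]$. The \emph{initial form} of $g$ is its nonzero homogeneous part of lowest degree.

\begin{thm}\label{t2}
Let $g\in\C\{x,y\}$ have initial form $\prod_{j=1}^n(y-c_jx)$ with all $c_j\neq0$. Then $g\cS_2$ is closed if and only if all $c_j$ are positive real numbers. If some $c_j$ is not positive real, then $gB$ is not closed for any ring $B$ with $\cS_m\subset B\subset\cG_m$, $m\geq2$.
\end{thm}

\begin{thm}\label{t3}
Let $m\geq2$. No ring $B$ with $\cS_m\subset B\subset\cG_m$ is a unique factorization domain.
\end{thm}

\begin{thm}\label{t4}
There is $f\in\cS_2^{\R}$ such that $\hat f$ is $(x+y)^2$ times a unit, while for no $m\geq2$ is $f$ a product of two elements of $\cG_m$ without constant term.
\end{thm}

\begin{cor}
Artin approximation fails for multisummable germs in two or more variables. It fails for a linear equation $(x+y)Y=f$, and for an equation $Y_1Y_2=f$ with the condition $Y_1(0)=Y_2(0)=0$.
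\end{cor}

\begin{rem}
Theorem~\ref{t3} is proved for complex coefficients only. The positive half of Theorem~\ref{t2} is proved for $\cS_2$ only, and curves tangent to an axis are not considered.
\end{rem}

\section{Proofs for two variables}

We start with some estimates. Let $f=\sum f_p\in\cG_m$, and let $T_nf_p$ be the Taylor polynomial of $f_p$ of degree $n$. Then
\begin{equation}\label{eq:taylor}
|f_p(z)-T_nf_p(z)|\leq C_n(p+1)^{N(n+1)}\|z\|^{n+1}\sup|f_p|\qquad(z\in\Omega_p).
\end{equation}
For $\|z\|\leq\frac12R(p+1)^{-N}$ this is Cauchy's estimate. For the other $z$, each of the two terms on the left satisfies such a bound. Hence the Taylor series of the $f_p$ can be summed coefficientwise, and their sum $\hat f$ is the asymptotic expansion of $f$. In particular $f\mapsto\hat f$ is a well defined ring homomorphism.

We use the two constants theorem \cite{Ra} in the following form. Let $V\subset\C$ be a bounded domain, $I\subset V$ a segment and $L\subset V$ a compact set. Then there is $\theta>0$ such that every holomorphic $h$ with $|h|\leq M$ on $V$ and $|h|\leq\varepsilon\leq M$ on $I$ satisfies $|h|\leq M^{1-\theta}\varepsilon^\theta$ on $L$.

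An element of $\cG_2$ need not extend to a sector of large opening. The next lemma shows that it still has approximate values there. We call a function of $\rho>0$ \emph{negligible} if it is $O(e^{-t/\rho})$ as $\rho\to0$, for every $t>0$. Put $\Pi=\{\xi\neq0:|\arg\xi|<\phi\}$. For $f\in\cG_2$ with a chosen representation $f=\sum f_p$, put
\[
f^\rho(\xi,\eta)=\sum_{p\leq P(\rho)}f_p(\rho\xi,\rho\eta),\qquad P(\rho)=\rho^{-1}\log(1/\rho).
\]

\begin{lem}\label{l:values}
On any compact subset of $\Pi^2$ the functions $f^\rho$ are defined for small $\rho$, and the following statements hold uniformly.
\begin{itemize}
\item[(a)] $f^\rho(\xi,\eta)=T_1\hat f(\rho\xi,\rho\eta)+O(\rho^2)$.
\item[(b)] If the representation is one as in the definition of $\cS_2$, then $f^\rho(\xi,\eta)-f(\rho\xi,\rho\eta)$ is negligible.
\item[(c)] If $h_1,\dots,h_n\in\cG_2$ have common parameters and $\Phi(h_1,\dots,h_n)=0$ for a polynomial $\Phi$, then $\Phi(h_1^\rho,\dots,h_n^\rho)$ is negligible.
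\end{itemize}
These estimates may be differentiated with respect to $\xi$ and $\eta$.
\end{lem}

\begin{proof}
Let $z=(\rho\xi,\rho\eta)$, with $(\xi,\eta)$ in a compact subset of $\Pi^2$, and let $k\in K$. If $k_1+k_2\leq1$, the first alternative in \eqref{eq:levels} holds. If $k_1+k_2>1$, then $|z/R|^k=O(\rho^{k_1+k_2})$, so the second alternative holds for small $\rho$ and all $p\leq P(\rho)$. Thus $f^\rho$ is defined and uniformly bounded. Statement (a) follows from \eqref{eq:taylor}. Statement (b) holds because $\sum_{p>P(\rho)}e^{-\delta p}$ is negligible.

For the same reason $h_j^\rho(\xi,\eta)-h_j(\rho\xi,\rho\eta)$ is negligible on $[1,2]^2$. So $\Phi(h_1^\rho,\dots,h_n^\rho)$ is negligible on $[1,2]^2$. It is uniformly bounded on $V^2$ for every domain $V$ which contains $[1,2]$ and is relatively compact in $\Pi$. We obtain (c) by applying the two constants theorem, first in $\xi$ for $\eta\in[1,2]$ and then in $\eta$. The last assertion follows from Cauchy's estimates.
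\end{proof}

Next we construct germs which vanish formally on a given curve and take prescribed exponentially small values on it. The formula combines the Cauchy--Heine transform (see \cite{Ba}) with the kernel of Weierstrass division.

\begin{lem}\label{l:jump}
Let $g\in\C\{x,y\}$ have initial form $(y-cx)^n$, where $n\geq1$ and $c=|c|e^{-i\beta}\neq0$ with $0<\beta\leq\pi$. Let $(\pi-\beta)/2<\alpha<\pi/2$, and for small $r>0$ let
\[
T=\{w: 0<|w|\leq r,\ |\arg w-\beta/2|\leq\alpha\}.
\]
Let $J$ be holomorphic near $T$, with $|J(w)|\leq Ce^{-\varepsilon/|w|}$ on $T$ for some $\varepsilon>0$. Then there is $f_J\in\cS_2$ with the following properties.
\begin{itemize}
\item[(a)] The series $\hat f_J$ is divisible by $g$.
\item[(b)] Let $(x,y)\in S^2$ and $g(x,y)=0$. Then $f_J(x,y)=J(x)$ if $x$ is an interior point of $T$, and $f_J(x,y)=0$ if $x\notin T$.
\item[(c)] If $g=x+y$, then $f_J=u(x)+v(y)$ with $u,v\in\cS_1$.
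\end{itemize}
\end{lem}

\begin{proof}
Divide the positively oriented boundary of $T$ into the radius $\Gamma_1$ of argument $\beta/2-\alpha$ and the remaining part $\Gamma_0$. Define
\[
f_J(x,y)=\frac1{2\pi i}\int_{\Gamma_0}\frac{J(w)\,dw}{w-x}
+\frac1{2\pi i}\int_{\Gamma_1}\frac{g(w,y)-g(x,y)}{w-x}\,\frac{J(w)\,dw}{g(w,y)}.
\]
Let $f_p$ be the contribution of $r/(p+2)<|w|\leq r/(p+1)$ to these integrals. Choose $\pi/2<\phi<\beta/2+\alpha$ and $R=\frac r4\min(1,|c|)$.

Let $x,y\in U_p$ and let $w$ lie in the $p$-th piece. Then $x\in S$ or $|x|\leq|w|/2$, and $y\in S$ or $|y|\leq|cw|/2$. On the radial part of $\Gamma_0$ we have $\arg w=\beta/2+\alpha$, and on $\Gamma_1$ we have $\arg cw=-\beta/2-\alpha$. Both directions lie outside the closure of $S$. Therefore
\[
|w-x|\geq\kappa|w|\ \text{ on }\Gamma_0,\qquad |y-cw|\geq\kappa(|y|+|w|)\ \text{ on }\Gamma_1,
\]
with $\kappa>0$ independent of $p$ and $r$. Since $g(w,y)=(y-cw)^n+O((|y|+|w|)^{n+1})$, we get $|g(w,y)|\geq\frac12\kappa^n|w|^n$ on $\Gamma_1$ when $r$ is small. The difference quotient of $g$ is holomorphic and bounded. Hence $f_p$ is holomorphic on $U_p^2$ and is $O((p+1)^ne^{-\varepsilon p/r})$. So $f_J\in\cS_2$.

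The second integrand equals
\begin{equation}\label{eq:kernel}
\frac{J(w)}{w-x}-g(x,y)\,\frac{J(w)}{(w-x)g(w,y)}.
\end{equation}
Expand both terms in powers of $x$ and $y$. Each coefficient is $J(w)$ times a function with a pole of finite order at $0$, so it is integrable. Modulo $g$, the series $\hat f_J$ is thus equal to $\frac1{2\pi i}\sum_jx^j\int_{\partial T}J(w)w^{-j-1}dw$, which vanishes by Cauchy's theorem. This proves (a). Statement (b) follows from \eqref{eq:kernel} and Cauchy's formula. If $g=x+y$, the second integrand is $J(w)/(w+y)$, which gives (c).
\end{proof}

Apply the lemma to $g=x+y$, with $\beta=\pi$, $\alpha=\pi/6$ and $J(w)=e^{-it/w}$, where $t>0$. Denote the resulting germ by $a_t$. Its complex conjugate $\bar a_t$ also belongs to $\cS_2$, with holomorphic extension $\overline{a_t(\bar x,\bar y)}$. For small $\rho>0$ we have
\begin{equation}\label{eq:a}
a_t(i\rho,-i\rho)=\bar a_t(-i\rho,i\rho)=e^{-t/\rho},\qquad
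a_t(-i\rho,i\rho)=\bar a_t(i\rho,-i\rho)=0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t1} for $m=2$]
Put $b_n=a_{1/n}+\bar a_{1/n}\in\cS_2^{\R}$. Suppose that $b_{n+1}=h_1b_1+\dots+h_nb_n$ with $h_j\in\cG_2$. The point $(i,-i)$ lies in $\Pi^2$ for every $\phi>\pi/2$. Lemma~\ref{l:values} at this point and \eqref{eq:a} give
\[
e^{-1/((n+1)\rho)}=O(e^{-1/(n\rho)}),
\]
which is false. Hence the ideals $(b_1,\dots,b_n)B$ increase strictly.
\end{proof}

The remaining proofs need estimates for quotients. Put $d_p(z)=\max(|z|,\frac1{p+1})$. If $R'<R$ and $\pi/2<\phi'<\phi$, then there is $\gamma>0$ such that
\begin{equation}\label{eq:disc}
\{w:|w-z|\leq\gamma d_p(z)\}\subset U_p(R,\phi)\quad\text{for all }p\text{ and all }z\in U_p(R',\phi').
\end{equation}
This is checked separately for $|z|<R'/(p+1)$ and for the other points, which lie in the smaller sector. It follows in particular that $\cS_m$ is stable under differentiation. Below, \emph{shrinking} means passing from $R,\phi$ to such $R',\phi'$.

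\begin{lem}\label{l:quot}
Let $g$ be a monic polynomial in $y$ whose coefficients are holomorphic for $|x|<R$. If $q_p$ is holomorphic on $U_p^2$ and $(gq_p)$ is small, then $(q_p)$ is small after shrinking.
\end{lem}

\begin{proof}
Let $n=\deg_yg$ and $\varepsilon=\gamma/((n+1)(p+1))$. Fix $(x,y)$ in the smaller domain. By \eqref{eq:disc} the discs with center $y$ and radii $\varepsilon,2\varepsilon,\dots,(n+1)\varepsilon$ lie in $U_p$. The boundary of one of them is at distance at least $\varepsilon/2$ from all roots of $g(x,\cdot)$. The maximum principle gives $|q_p(x,y)|\leq(2/\varepsilon)^n\sup|gq_p|$.
\end{proof}

\begin{lem}\label{l:weier}
Let $g\in\C\{x\}[y]$ be a Weierstrass polynomial of degree $n$ with initial form $(y-cx)^n$, where $c>0$. Then every $f\in\cS_2$ can be written as $f=qg+\sum_{j<n}r_j(x)y^j$ with $q\in\cS_2$ and $r_j\in\cS_1$.
\end{lem}

\begin{proof}
Let $f=\sum f_p$ with $f_p$ holomorphic on $U_p(R,\phi)^2$. Fix $R',\phi',\gamma$ as in \eqref{eq:disc}. The roots of $g(x,\cdot)$ are $cx+o(|x|)$. Choose $R_1<R'\min(1,1/c)$ so small that for $|x|<R_1$ they lie within $\frac\gamma2|cx|$ of $cx$.

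Let $x\in V_p:=U_p(R_1,\phi')$. Since $c>0$, we have $cx\in U_p(R',\phi')$. So the closed disc $D$ with center $cx$ and radius $\gamma d_p(cx)$ lies in $U_p(R,\phi)$. It contains all the roots, and $|g(x,\cdot)|\geq(\gamma/(2p+2))^n$ on $\partial D$. Put
\[
s_p(x,y)=\frac1{2\pi i}\int_{\partial D}\frac{g(x,w)-g(x,y)}{w-y}\,\frac{f_p(x,w)}{g(x,w)}\,dw.
\]
This is a polynomial in $y$ of degree less than $n$. Its coefficients are holomorphic on $V_p$, because the contour may be kept fixed locally, and they form small sequences. The function $q_p=(f_p-s_p)/g$ is holomorphic on $V_p^2$. Indeed, for $y$ inside $D$ it is the Cauchy integral of $f_p/g$ over $\partial D$, and for the other $y$ we have $g\neq0$. Apply Lemma~\ref{l:quot} and sum over $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t2} for $m=2$]
Up to a unit, $g$ is a product of irreducible Weierstrass polynomials. An irreducible plane curve germ has a single tangent, so the initial form of each factor is a power of one of the forms $y-c_jx$.

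Suppose that all $c_j$ are positive. If $g_1\cS_2$ and $g_2\cS_2$ are closed, then so is $g_1g_2\cS_2$, as one sees by dividing twice. We may therefore assume that $g$ is as in Lemma~\ref{l:weier}. If $g$ divides $\hat f$, the uniqueness of formal Weierstrass division gives $\hat r_j=0$ for all $j$. An element of $\cS_1$ with zero expansion vanishes, by Watson's lemma (see \cite{Ba,To}). Hence $f=qg$.

Suppose now that $g=g_1g_2$, where $g_1$ has initial form $(y-cx)^l$ with $l\geq1$ and $c\notin\R_{\geq0}$. We look for $f\in\cS_2$ such that $g_1$ divides $\hat f$ and $f\notin g_1\cG_2$. After complex conjugation we may assume that $c=|c|e^{-i\beta}$ with $0<\beta\leq\pi$. Put $\omega=e^{i\beta/2}$, and let $f=f_J$ be given by Lemma~\ref{l:jump} for $g_1$ and $J(w)=e^{-\omega/w}$.

There are numbers $\eta_\rho$, tending to $c\omega$ as $\rho\to0$, with $g_1(\rho\omega,\rho\eta_\rho)=0$. Then $f(\rho\omega,\rho\eta_\rho)=e^{-1/\rho}$. The arguments of $\omega$ and $c\omega$ are $\pm\beta/2$, so $(\omega,c\omega)\in\Pi^2$ for every $\phi>\pi/2$. If $f\in g_1\cG_2$, Lemma~\ref{l:values} would show that $e^{-1/\rho}$ is negligible. So $f\notin g_1\cG_2$.

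Finally, $g$ divides the expansion of $g_2f$. The germs in $\cG_2$ are continuous and $g_2\neq0$ on a dense set, so $g_2$ can be cancelled. Hence $g_2f\notin g\cG_2$.
\end{proof}

For the line $x+y=0$, the values used above are the only obstruction to division.

\begin{lem}\label{l:line}
Let $f\in\cS_2$. If $f(i\rho,-i\rho)=f(-i\rho,i\rho)=0$ for all small $\rho>0$, then $f\in(x+y)\cS_2$.
\end{lem}

\begin{proof}
The function $f(x,-x)$ vanishes on both components of $S\cap(-S)$. Put $F_p=f_0+\dots+f_p$ and $n_p(x)=F_p(x,-x)$. The functions $n_p$ are uniformly bounded on $U_p\cap(-U_p)$, and they form a small sequence on $S\cap(-S)$. Apply the two constants theorem to $n_p(x/(p+1))$ on the disc $|x|<R$. It shows that, after halving $R$, the sequence $(n_p)$ is small on $U_p\cap(-U_p)$.

Let $V_p=U_p(R',\phi')$ be obtained by shrinking. By \eqref{eq:disc} there are smooth functions $\chi_p\colon\C\to[0,1]$, equal to $1$ on $V_p$, with compact support in $U_p$ and gradient $O(p+1)$. Put $\psi_p(x)=\chi_p(-x)$. By the Cauchy--Pompeiu formula, $\chi_p\psi_pn_p$ is the sum of the Cauchy transforms of $\psi_pn_p\,\bar\partial\chi_p$ and $\chi_pn_p\,\bar\partial\psi_p$. The first transform is holomorphic on $V_p$ and the second on $-V_p$. Thus
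\[
n_p(x)=\lambda_p(x)+\mu_p(-x)\quad\text{on }V_p\cap(-V_p),
\]
where $(\lambda_p)$ and $(\mu_p)$ are small sequences of holomorphic functions on $V_p$. Consequently
\[
Q_p=\frac{F_p(x,y)-\lambda_p(x)-\mu_p(y)}{x+y}
\]
is holomorphic on $V_p^2$. Put $Q_{-1}=0$. The functions $(x+y)(Q_p-Q_{p-1})$ form a small sequence. By Lemma~\ref{l:quot} the germ $q=\sum_p(Q_p-Q_{p-1})$ belongs to $\cS_2$, and $(x+y)q=f$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t3} for $m=2$]
By \eqref{eq:a} and Lemma~\ref{l:line}, the germ $x+y$ divides $a_1\bar a_1$ in $\cS_2$. Suppose that $B$ is factorial. Comparing the orders of the expansions, we can write $x+y=\pi_0e$, where $\pi_0$ is prime in $B$ and $e\in B$ has nonzero constant term. Then $\pi_0$ divides $a_1$ or $\bar a_1$. So $x+y$ divides $ea_1$ or $e\bar a_1$.

Apply Lemma~\ref{l:values} at $(i,-i)$ in the first case and at $(-i,i)$ in the second. Since $e^\rho$ tends to a nonzero constant, \eqref{eq:a} shows that $\exp(-1/\rho)$ is negligible. This is a contradiction.
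\end{proof}

\begin{proof}[Proof of Theorem~\ref{t4} for $m=2$]
Let $J(w)=e^{-i/w}\cos(i/w)$. For $|\arg w-\pi/2|\leq\pi/6$ we have $|J(w)|\leq e^{-\varepsilon/|w|}$ with $\varepsilon=\cos\frac\pi6-\sin\frac\pi6>0$. So Lemma~\ref{l:jump} applies to $x+y$ and $J$. Write $f_J+\bar f_J=u(x)+v(y)$ with $u,v\in\cS_1^{\R}$. Then $\hat v(y)=-\hat u(-y)$, and $u(x)+v(-x)=J(x)$ near the positive imaginary axis. Define
\[
f=(x+y)^2+x\bigl(u(x)+v(y)-(x+y)u'(x)\bigr)\in\cS_2^{\R}.
\]
By Taylor's formula, $\hat u(x)-\hat u(-y)-(x+y)\hat u'(x)$ is divisible by $(x+y)^2$. Hence $\hat f$ is $(x+y)^2$ times a unit.

Let $\rho$ tend to $0$ through the zeros of $\cos(1/\rho)$. Then $J(i\rho)=0$, and at the point $(i\rho,-i\rho)$ we find
\begin{equation}\label{eq:grad}
f=0,\qquad\partial_xf=0,\qquad|\partial_yf|=\rho|J'(i\rho)|=\rho^{-1}e^{-1/\rho}.
\end{equation}
Suppose that $f=gh$, where $g,h\in\cG_2$ have no constant term. Their linear parts are then nonzero multiples of $x+y$. We apply Lemma~\ref{l:values} at $(i,-i)$.

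By \eqref{eq:grad} the product $g^\rho h^\rho$ is negligible at this point. After passing to a subsequence and possibly exchanging $g$ and $h$, we may assume that $g^\rho$ is negligible there. Then $\partial_\xi f^\rho$ and $\partial_\eta f^\rho$ differ negligibly from $h^\rho\partial_\xi g^\rho$ and $h^\rho\partial_\eta g^\rho$. Both derivatives of $g^\rho$ equal $\lambda\rho+O(\rho^2)$, with $\lambda\neq0$. As $\partial_\xi f^\rho$ is negligible by \eqref{eq:grad}, so is $h^\rho$, and therefore so is $\partial_\eta f^\rho$. This contradicts the last equality in \eqref{eq:grad}.
\end{proof}

\section{Passing to more variables}

Let $m\geq2$. For $h\in\cG_m$ put
\[
\sigma(h)(x,y)=h(x,y,x,\dots,x).
\]
The substitution turns condition \eqref{eq:levels} for $k$ into the same condition for the pair $(k_1+k_3+\dots+k_m,\,k_2)$, and it respects the polydiscs. Hence $\sigma\colon\cG_m\to\cG_2$ is a ring homomorphism. It preserves constant terms and is the identity on $\cS_2\subset\cS_m$.

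\begin{proof}[Proof of Theorems~\ref{t1}--\ref{t4}]
All the germs constructed in Section~2 lie in $\cS_2$, and so does $a_1\bar a_1/(x+y)$. Those used for Theorems~\ref{t1} and~\ref{t4} are real. Each of the negative statements was reduced to the impossibility of one of the relations
\begin{gather*}
b_{n+1}=h_1b_1+\dots+h_nb_n,\qquad g_2f=gh,\qquad f=h_1h_2,\\
ea_1=(x+y)h,\qquad e\bar a_1=(x+y)h,
\end{gather*}
in unknown germs $h$, $h_j$, $e$, subject only to conditions on their constant terms. These reductions do not depend on $m$. The map $\sigma$ would carry a solution in $\cG_m$ to a solution in $\cG_2$, and we have seen that there is none.
\end{proof}

\section{Examples}

\begin{ex}
Classical functions already show the phenomenon. For $t>0$ let
\[
E_t(x)=\int_0^\infty\frac{\zeta e^{-\zeta/x}}{\zeta^2+t^2}\,d\zeta.
\]
This is the Borel sum of the even series $\sum_{n\geq0}(-1)^n(2n+1)!\,(x/t)^{2n+2}$, so $E_t\in\cS_1^{\R}$. The germ $E_t(x)-E_t(y)$ is formally divisible by $x^2-y^2$. By Theorem~\ref{t2} it is divisible by $x-y$ in $\cS_2$.

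Rotating the path of integration and taking the residue at $\zeta=it$, we get
\[
E_t(i\rho)-E_t(-i\rho)=\pi i\,e^{-t/\rho}.
\]
By Lemma~\ref{l:values} the germ is not divisible by $x+y$ in $\cG_2$. As in the proof of Theorem~\ref{t1}, the germs $E_{1/n}(x)-E_{1/n}(y)$, $n\geq1$, generate an ideal which is not finitely generated.
\end{ex}

\begin{ex}
The polynomials $x^2+y^2$ and $(y-x)^2+x^4$ both have the origin as their only real zero. The tangents of the first have slopes $\pm i$, and the second has a double tangent of slope $1$. So the second generates a closed ideal of $\cS_2$ and the first does not. Closedness cannot be read from the real zero set.
\end{ex}

\begin{ex}
The elements of $\cS_2$ whose expansion is divisible by $x+y$ form a prime ideal. It contains all the $a_t$, so it is strictly larger than $(x+y)\cS_2$. The latter ideal is not prime, since it contains $a_1\bar a_1$ and neither factor.
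\end{ex}

\section{Comparison with earlier results}

Noetherianity of quasianalytic local rings has mostly been studied for Denjoy--Carleman classes. There the question goes back to Childress \cite{Ch}, who showed that Weierstrass division fails. The survey \cite{Th} explains the connection with closed ideals, which we have followed in Theorem~\ref{t2}. Failure of Weierstrass division does not decide Noetherianity, as the following recent result shows.

\begin{thm}[\cite{BK}]
There are quasianalytic Denjoy--Carleman classes whose local rings are not Noetherian in any dimension $d\geq2$. There are also quasianalytic classes whose local rings in dimension two are regular and Noetherian.
\end{thm}

This is the result closest to Theorem~\ref{t1}. The counterexamples of \cite{BK} use specially constructed weight sequences, and division there is governed by the rate at which nonreal branches approach the real plane. Our rings are fixed in advance. The obstruction in them appears already for a line, and for the curves of Theorem~\ref{t2} it depends only on the directions of the tangents.

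\medskip
Bierstone and Milman \cite{BM} proved a division theorem for quasianalytic classes which needs only a topological form of Noetherianity, obtained from resolution of singularities. The o-minimality theorem of \cite{DS} also rests on blowing up rather than on ideal theory. Theorems~\ref{t1}--\ref{t4} show that, for multisummable germs, the ideal theory of convergent series is indeed not available.

\medskip
The description of summable series by small sequences is due to Tougeron \cite{To}. The use of Cauchy--Heine integrals to realize a prescribed Stokes jump is classical in one variable \cite{Ba}. Lemma~\ref{l:jump} transfers it to a curve in the plane, and Lemma~\ref{l:values} shows that no choice of further levels $k$ in \eqref{eq:levels} can absorb the jump.

\end{document}
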